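\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\concat}{{}^\frown}

\begin{document}

\title{The infinite intervals of the Muchnik lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We extend Terwijn's characterization of the finite intervals of the Muchnik
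lattice to all lattices of cardinality less than $2^{\max(\aleph_2,\pp)}$,
and we prove that its validity for all lattices is independent of
$\mathrm{ZFC}+\mathrm{MA}+2^{\aleph_0}=\aleph_2$. For this we carry the
Abraham--Shore theorem on initial segments of the Turing degrees
beyond~$\aleph_1$.
\end{abstract}

\section{Introduction}\label{intro}

The Muchnik lattice $\M_w$ measures the difficulty of finding an element of
a given set of functions. Terwijn~\cite{Terwijn} determined which finite
lattices occur as intervals of $\M_w$. In this paper we study the same
question without the assumption of finiteness. We begin with the
definitions and the earlier results.

For $\A,\B\subseteq\omega^\omega$ write $\A\leq_w\B$ if every member of $\B$
computes a member of $\A$. The degrees of this preorder form the lattice
$\M_w$. The Turing degrees are denoted by $\D_T$. A poset is
\emph{locally countable} if each element has countably many predecessors,
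and it \emph{has bounded joins} if any two elements with an upper bound have
a least upper bound. $H(P)$ is the lattice of downwards closed subsets of a
poset $P$. For a complete lattice $L$, let $J(L)$ be the poset of
completely join-prime elements, that is, of those $a$ such that
$a\leq\bigvee X$ always implies $a\leq x$ for some $x\in X$. In a finite
distributive lattice these are the nonzero join-irreducible elements.

\begin{theorem}{\rm (Terwijn \cite{Terwijn})}\label{finite}
A finite distributive lattice $L$ is isomorphic to an interval of $\M_w$
exactly when $J(L)$ is an initial segment of a finite upper semilattice,
or equivalently, when $J(L)$ has bounded joins.
\end{theorem}

The condition that we propose for arbitrary lattices is the following.
As usual $\cc=2^{\aleph_0}$.

\begin{definition}
A lattice $L$ is \emph{admissible} if it is complete, every element is a
join of elements of $J(L)$, and $J(L)$ is a locally countable poset of size
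at most $\cc$ with bounded joins.
\end{definition}

Every interval of $\M_w$ is admissible (Proposition~\ref{convex}). The
converse is a problem about initial segments of $\D_T$. Lachlan and
Lebeuf~\cite{LL} characterized the countable ones, and their theorem was
applied to $\M_w$ by Sorbi and Terwijn~\cite{ST}. The strongest earlier
results known to us are the next two.

\begin{theorem}{\rm (Abraham and Shore \cite{AS})}\label{AS}
Every locally countable upper semilattice with $0$ of size at most
$\aleph_1$ is isomorphic to an ideal of~$\D_T$.
\end{theorem}

\begin{theorem}{\rm (Groszek and Slaman \cite{GS})}\label{GS}
It is consistent that $\cc\geq\aleph_2$ and that some locally finite upper
semilattice of size $\aleph_2$ has no join-preserving embedding into $\D_T$.
\end{theorem}

By the translation in Section~\ref{secconvex}, these theorems show that the
statement ``every admissible lattice is isomorphic to an interval of
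$\M_w$'' follows from CH and is not provable in ZFC. They do not tell us
whether the statement is equivalent to CH, whether Martin's Axiom MA decides
it, or how much of it survives above $\aleph_1$. We answer these questions
as follows.
\begin{itemize}
\item In ZFC, Theorem~\ref{AS} also holds for all sizes less than the
pseudointersection number $\pp$ (Theorem~\ref{belowp}). So under MA it
holds for all sizes less than~$\cc$.
\item It is consistent with MA and an arbitrarily large continuum that
Theorem~\ref{AS} holds for size $\cc$ as well (Theorem~\ref{model}).
The intervals of $\M_w$ are then exactly the admissible lattices.
\item If MA and the Open Coloring Axiom OCA hold, then some admissible
lattice is not an interval, although all principal ideals of its poset
$J(L)$ have at most six elements (Theorem~\ref{counter}).
\end{itemize}
The conclusions for $\M_w$ are collected in Theorem~\ref{main}. We do not
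settle Sacks's problem on mere order embeddings into $\D_T$, for which
see~\cite{HL}.

We write $\Phi_e$ for the $e$-th Turing functional, and $\Delta(f,g)$ for
the least $n$ with $f(n)\neq g(n)$, or $\infty$ if $f=g$. For forcing we
follow Kunen~\cite{Kunen}. About $\pp$ we need only the theorem of
Bell~\cite{Bell}: for any fewer than $\pp$ dense subsets of a
$\sigma$-centered order there is a filter meeting all of them. Recall that
$\aleph_1\leq\pp\leq\cc$ and that MA implies $\pp=\cc$.

\section{Intervals and convex sets}\label{secconvex}

A subset of a poset is \emph{convex} if it contains everything that lies
between two of its elements.

\begin{proposition}\label{convex}
Every interval of $\M_w$ is admissible. An admissible lattice $L$ is
isomorphic to an interval of $\M_w$ if and only if $J(L)$ is isomorphic to a
convex subset of $\D_T$.
\end{proposition}
\begin{proof}
Sending $\A$ to the set of degrees that compute no member of $\A$ gives the
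well-known isomorphism $\M_w\cong H(\D_T)$. For $X\subseteq Y$ in $H(\D_T)$
the set $Y-X$ is convex, and $Z\mapsto Z-X$ is an isomorphism from $[X,Y]$
onto $H(Y-X)$. Every convex $P$ arises in this way, with $Y$ its downward
closure and $X=Y-P$. So up to isomorphism the intervals are the lattices
$H(P)$ with $P\subseteq\D_T$ convex. Such a $P$ is locally countable, has
size at most $\cc$, and has bounded joins by convexity.

It remains to note that $J(H(P))$ consists of the principal ideals of $P$,
so that $J(H(P))\cong P$, and that for admissible $L$ the map
$a\mapsto\{x\in J(L):x\leq a\}$ is an isomorphism onto $H(J(L))$.
\end{proof}

We will describe semilattices by generators and relations. A \emph{rule}
over a set $V$ of \emph{variables} is an expression $A\to c$, where the
\emph{premise} $A$ is a finite nonempty subset of $V$ and $c\in V$. A
\emph{presentation} is a pair $(V,\Gamma)$ with $\Gamma$ a set of rules
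over $V$. A set $B\subseteq V$ is \emph{closed} if $A\subseteq B$ implies
$c\in B$ for every rule $A\to c$ of $\Gamma$. The closures $\cl(A)$ of the
finite sets $A\subseteq V$, ordered by inclusion, form an upper semilattice
$S(V,\Gamma)$ with least element $\emptyset$. We call $\Gamma$
\emph{locally countable} if each premise occurs in only countably many
rules. Then each $\cl(A)$ is countable, so $S(V,\Gamma)$ is locally
countable.

\begin{lemma}\label{present}
If $P$ is a locally countable poset with bounded joins, then there is a
locally countable $\Gamma$ such that $P$ is isomorphic to a downwards closed
subset of $S(P,\Gamma)-\{\emptyset\}$. If $P$ is an upper semilattice, it is
isomorphic to this whole set.
\end{lemma}
\begin{proof}
Take the rules $\{a,b\}\to c$ for which $a\vee b$ exists and
$c\leq a\vee b$, allowing $a=b$. A finite nonempty set $A$ with an upper
bound has a join, and $\cl(A)=\{c:c\leq\bigvee A\}$. So
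$a\mapsto\cl(\{a\})$ is as required.
\end{proof}

Thus an admissible $L$ is an interval as soon as the semilattice that
Lemma~\ref{present} associates with $J(L)$ is isomorphic to an ideal of
$\D_T$.

\section{Initial segments of the Turing degrees}\label{secinitial}

We use a version of the method of lattice tables and uniform trees, for
which see Lerman~\cite{Lerman}. Our trees contain copies of \emph{all}
finite tables. This is what allows us to amalgamate them.

Fix a finite presentation $(D,\Sigma)$. A \emph{table} is a nonempty set
with equivalence relations $\equiv_v$, $v\in D$, such that all the sets
$$d(x,y)=\{v\in D:x\equiv_v y\}$$
are closed. We write $x\equiv_B y$ for $B\subseteq d(x,y)$. A map $h$
between tables is a \emph{homomorphism} if $d(hx,hy)\supseteq d(x,y)$ for
all $x,y$, and it is \emph{exact} if equality always holds. A product of
tables, with the coordinatewise relations, is a table.

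Let $X_n$ be the product of all tables on the set $\{0,\dots,n+1\}$. Every
table with at most $n+2$ elements has an exact map into $X_n$. Put
$$U=U(D,\Sigma)=\textstyle\prod_n X_n,$$
and let $[\sigma]$ be the set of members of $U$ extending the string
$\sigma$.

Let $Y=\prod_n Y_n$ be the product of a computable sequence of finite
tables. For $x,y\in Y$ let $\Delta_v(x,y)$ be the least $n$ with
$x(n)\not\equiv_v y(n)$, or $\infty$ if there is none. For
$x,y\in(\omega^\omega)^D$ let $\Delta_v(x,y)=\Delta(x_v,y_v)$, and let
$x\equiv_v y$ mean $x_v=y_v$. A computable map $\varphi$ between subsets of
such spaces is \emph{regular} if there is a computable sequence
$\ell_0<\ell_1<\cdots$, its \emph{positions}, such that
$$\Delta_v(\varphi x,\varphi y)=\ell_{\Delta_v(x,y)}
\quad\text{for all $x,y,v$},$$
where $\ell_\infty=\infty$. Regular maps are exact and are closed under
composition. Every $Y$ as above has a regular map into every $[\sigma]$,
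with positions exceeding any given computable function: map $Y_n$ exactly
into $X_{\ell_n}$ for a large $\ell_n$, and keep the other coordinates
constant.

\begin{definition}
A \emph{condition} is a triple $p=(D,\Sigma,T)=(D_p,\Sigma_p,T_p)$, where
$(D,\Sigma)$ is a finite presentation and $T\subseteq(\omega^\omega)^D$ is a
computably bounded $\Pi^0_1$ class that is a table and contains the range of
a regular map on $U(D,\Sigma)$. We put $q\leq p$ if $D_p\subseteq D_q$,
$\Sigma_p\subseteq\Sigma_q$, and $T_q|D_p\subseteq T_p$.
\end{definition}

Here $|B$ denotes restriction to the variables in $B$. A \emph{refinement}
of $p$ is an extension with the same presentation. A common extension of
several conditions is \emph{free} if its presentation is the union of
theirs. The range of any regular map from $U$ to $(\omega^\omega)^D$
defines a condition, and so does the image of any $[\sigma]$. Every $Y$ as
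above maps regularly into $T$. Note that there are only countably many
conditions with a given presentation.

We write $x_A$ for the join of the $x_v$, $v\in A$, in some fixed order. We
shall use the following standard consequence of compactness. If $\Psi$ and
$\Theta$ are Turing functionals that are total on $T$, and
$\Psi(x)=\Psi(y)$ implies $\Theta(x)=\Theta(y)$ on $T$, then $\Theta(x)$ is
uniformly computable from $\Psi(x)$ for $x\in T$. In particular
$x_c\leq_T x_A$ whenever $x\in T$ and $A\to c$ is in $\Sigma$.

\begin{lemma}\label{basic}
Let $p=(D,\Sigma,T)$ be a condition.
\begin{enumerate}[\rm (a)]
\item Every finite presentation $(D',\Sigma')$ with $D\subseteq D'$ and
$\Sigma\subseteq\Sigma'$ is the presentation of an extension of $p$.
\item If $B\subseteq D$ is closed, then $B$, the rules with premise in $B$,
and $T|B$ form a condition $p|B$.
\item For every $n$ there is a refinement on which each $x_v\res n$ is
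constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Forgetting relations turns a table for $(D',\Sigma')$ into one for
$(D,\Sigma)$. So there is a map $\varphi:U(D',\Sigma')\to T$ that is regular
for the variables in $D$, say with positions $\ell_n$. For $v\in D'-D$ let
$\varphi(x)_v$ have a code for the $\equiv_v$-class of $x(n)$ at $\ell_n$,
and $0$ elsewhere. Take the range.

(b) A table for the smaller presentation becomes a table for $(D,\Sigma)$
if we let $\equiv_v$ be equality for $v\notin B$. So products of such tables
map regularly into $T|B$.

(c) Take the range of a regular map $U\to T$ with $\ell_0\geq n$.
\end{proof}

For an injection $e$ on $D$, let $e(p)$ be the copy of $p$ obtained by
renaming the variables.

\begin{lemma}\label{amalgam}
Let $p=(D,\Sigma,T)$ be a condition and let $e_i$, $i<k$, be injections on
$D$. Suppose that $e_i(u)=e_j(v)$ only if $u=v$, and that each set
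$R_{ij}=\{v:e_i(v)=e_j(v)\}$ is closed. Then the $e_i(p)$ have a free common
extension $w$. Moreover, there is an $\ell$ such that
$\Delta(x_{e_i(v)},x_{e_j(v)})=\ell$ for all $x\in T_w$, all $i,j$, and all
$v\notin R_{ij}$.
\end{lemma}
\begin{proof}
Let $U^*=\prod_n X_n^*$ be the space belonging to the union of the
presentations of the $e_i(p)$. If $X$ is a table for this union, then
$k\times X$ is a table for $(D,\Sigma)$ under
\begin{equation}\label{copies}
(i,a)\equiv_v(j,b)\iff v\in R_{ij}\text{ and }a\equiv_{e_i(v)}b,
\end{equation}
since the $v$ satisfying the right hand side form an intersection of two
closed sets. Take a regular $\varphi:\prod_n(k\times X_n^*)\to T$, and for
$x\in U^*$ put
$$\psi(x)_{e_i(v)}=\varphi\big((i,x(0)),(i,x(1)),\dots\big)_v.$$
By \eqref{copies}, $\psi$ is well defined and regular. Its range defines
$w$, and $\ell$ is the first position of $\varphi$.
\end{proof}

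Next we deal with the computability-theoretic requirements.

\begin{lemma}\label{diag}
Let $p=(D,\Sigma,T)$ be a condition, $A\subseteq D$, $c\in D-\cl(A)$, and
$e\in\omega$. There is a refinement on which $\Phi_e(x_A)\neq x_c$ for
all~$x$.
\end{lemma}
\begin{proof}
Let $\varphi:U\to T$ be regular with first position $\ell$, and choose
$s,t\in X_0$ with $d(s,t)=\cl(A)$. Then
$\varphi(s\concat y)_A=\varphi(t\concat y)_A$ for all $y$, whereas
$\varphi(s\concat y)_c(\ell)$ and $\varphi(t\concat y)_c(\ell)$ are two
distinct numbers independent of $y$. If
$\Phi_e(\varphi(s\concat y)_A)(\ell)$ diverges for all $y$, take the image of
$[s]$. Otherwise it has a constant value for all $y$ extending some $\tau$,
and the image of $[s\concat\tau]$ or of $[t\concat\tau]$ will do.
\end{proof}

The following lemma is a form of the interpolation constructions of
J\'onsson~\cite{Jonsson} and Pudl\'ak~\cite{Pudlak}; cf.\ also
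\cite{Lerman,KH}.

\begin{lemma}\label{interpol}
Let $W$ be a finite table, $w\neq w'$ in $W$, and $E=d(w,w')$. Every finite
table $X$ can be effectively extended to a finite table $Z$, with exact
inclusion, such that for all $x\equiv_E x'$ in $X$ there are homomorphisms
$h_1,h_2,h_3:W\to Z$ with
$$x=h_1(w),\quad h_1(w')=h_2(w),\quad h_2(w')=h_3(w),\quad h_3(w')=x'.$$
\end{lemma}
\begin{proof}
For $x=x'$ use constant maps. By iteration it suffices to treat one pair
$x\neq x'$. If two tables meet in a single point $z$, their union with the
generated equivalence relations is a table in which both lie exactly,
because $d(a,b)=d(a,z)\cap d(z,b)$ for $a,b$ on different sides.

Now join $x$ to $x'$ by a chain of three copies $W_1,W_2,W_3$ of $W$,
identifying endpoints as in the statement. Give the union $Z$ of the four
pieces the generated equivalence relations. The three pieces other than
$W_i$ form a table $Z_i$, by two applications of the previous remark. The
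piece $W_i$ meets $Z_i$ only in its endpoints. In $W_i$ these are related
only for $v\in E$, and for such $v$ they are already related in $Z_i$. So
$Z$ induces on $Z_i$ its own relations. Any two points of $Z$ lie in a
common $Z_i$, hence $Z$ is a table as required.
\end{proof}

\begin{lemma}\label{split}
Let $p=(D,\Sigma,T)$ be a condition, $A\subseteq D$, and $e\in\omega$.
Either there is a refinement on which $\Phi_e(x_A)$ is never total, or there
are $B\subseteq D$ and a refinement on which $\Phi_e(x_A)\equiv_T x_B$ for
all $x$.
\end{lemma}
\begin{proof}
Write $\Phi(x)=\Phi_e(x_A)$ and $Y_k=X_0\times\dots\times X_{k-1}$. By a
\emph{fusion} we mean a computable sequence of maps $g_k:Y_k\to Y_{n_k}$ of
the form
$$g_{k+1}(y\concat a)=g_k(y)\concat\iota_k(a)\concat h_k(y\concat a),$$
where $\iota_k:X_k\to X_{n_k}$ is exact and $h_k$ is a homomorphism from
$Y_{k+1}$ into the product of the next finitely many $X_i$. The limit of a
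fusion is a regular map $U\to U$ with positions $n_k$. We may build $h_k$ by
concatenating any finitely many homomorphisms, ending with a constant one
that is long enough for $\iota_{k+1}$ to exist.

Let $\varphi:U\to T$ be regular. If for some $\sigma$ and $k$ the
computation $\Phi(\varphi x)(k)$ diverges on all of $[\sigma]$, the first
alternative holds. Otherwise perform a fusion in which, for each
$y\in Y_{k+1}$ in turn, we append a constant string that secures convergence
at $k$ above $g_{k+1}(y)$. So we may assume that $\Phi\varphi$ is total.

Choose a minimal closed $B$ for which there is a regular $\varphi:U\to T$
such that $\Psi=\Phi\varphi$ is total and constant on the
$\equiv_B$-classes. (The set $D$ has this property.) Fix such a $\varphi$.

\emph{Claim. If $Y$ is a finite table, $y\not\equiv_B y'$ in $Y$, and
$\sigma\in Y_n$, then there is a homomorphism
$h:Y\to\prod_{i\geq n}X_i$ with
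$\Psi(\sigma\concat h(y))\neq\Psi(\sigma\concat h(y'))$.}

Suppose not. Form $W$ by attaching to $Y$ at $y'$ a two-point table
$\{y',y''\}$ with $d(y',y'')=B$. Then $E=d(y,y'')=d(y,y')\cap B$ is a closed
proper subset of $B$, and every homomorphism $h:W\to[\sigma]$ satisfies
$\Psi h(y)=\Psi h(y')=\Psi h(y'')$. Extend each $X_i$ to $Z_i$ by
Lemma~\ref{interpol}, with $w=y$ and $w'=y''$, and take a regular
$\theta:\prod_i Z_i\to[\sigma]$. If $x\equiv_E x'$ in $U$, then by working
in each coordinate we obtain three homomorphisms $W\to\prod_i Z_i$ linking
$x$ to $x'$. Hence $\Psi\theta(x)=\Psi\theta(x')$. So the restriction of
$\varphi\theta$ to $U$ contradicts the minimality of $B$. This proves the
claim.

Now perform a second fusion. At step $k$ consider in turn all pairs
$y\not\equiv_B y'$ in $Y_{k+1}$, and let $\tau,\tau'$ be the strings assigned
to them so far. Take $h$ from the claim with $\sigma=\tau$. The value
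$\Psi(\tau'\concat h(y'))$ differs from $\Psi(\tau\concat h(y))$ or from
$\Psi(\tau\concat h(y'))$. So either $h$ or the constant map with value
$h(y')$ is a homomorphism $h'$ with
$\Psi(\tau\concat h'(y))\neq\Psi(\tau'\concat h'(y'))$. A finite part of
$h'$ secures the disagreement, so we can find such a part by search and
append it. The limit $\theta$ satisfies
$$\Psi\theta(x)=\Psi\theta(x')\iff x\equiv_B x'.$$
By compactness $\Phi(x)\equiv_T x_B$ on the range of $\varphi\theta$.
\end{proof}

Say that $p$ \emph{settles} $(A,c,e)$ if $A\cup\{c\}\subseteq D_p$, one of
the alternatives of Lemma~\ref{split} holds on $T_p$, and either $c$ is in
the $\Sigma_p$-closure of $A$ or $\Phi_e(x_A)\neq x_c$ for all $x\in T_p$.
Let $\PP(V,\Gamma)$ be the set of conditions with variables in $V$ and rules
in $\Gamma$.

\begin{proposition}\label{ideal}
Let $G\subseteq\PP(V,\Gamma)$ be directed. Suppose that every variable of
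$V$ and every rule of $\Gamma$ occurs in a member of $G$, and that every
triple $(A,c,e)$ is settled by a member of $G$. Then $S(V,\Gamma)$ is
isomorphic to an ideal of $\D_T$.
\end{proposition}
\begin{proof}
By compactness there is $x\in(\omega^\omega)^V$ with $x|D_p\in T_p$ for all
$p\in G$. Since all rules occur in $G$, $c\in\cl(A)$ implies
$x_c\leq_T x_A$. Since all triples are settled, the converse holds too, and
every function computable from some $x_A$ has the degree of some $x_B$. So
$\cl(A)\mapsto\deg_T(x_A)$ is an isomorphism onto an ideal.
\end{proof}

\begin{theorem}\label{belowp}
If $\Gamma$ is locally countable and $|V|\leq\cc$, then $\PP(V,\Gamma)$ is
$\sigma$-centered. Every locally countable upper semilattice with $0$ of
size less than $\pp$ is isomorphic to an ideal of $\D_T$.
\end{theorem}
\begin{proof}
Assume $V\subseteq2^\omega$. For each premise $A$ fix an injection $n_A$
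from $\{c:(A\to c)\in\Gamma\}$ into $\omega$. Given $p$, choose $m$ such
that $v\mapsto v\res m$ is injective on $D_p$. The \emph{type} of $p$ is its
copy under this map, with the copy of each rule $A\to c$ labeled by
$n_A(c)$. There are countably many types.

Finitely many conditions of the same type $\bar p$ have the form
$e_i(\bar p)$, where $e_i(u)=e_j(v)$ only if $u=v$. If $e_i$ and $e_j$ agree
on the premise of a rule of $\bar p$, then because of the label they agree
on its conclusion. So Lemma~\ref{amalgam} gives a common extension, which is
free and therefore lies in $\PP(V,\Gamma)$.

By Lemmas~\ref{basic}, \ref{diag} and~\ref{split}, the hypothesis of
Proposition~\ref{ideal} amounts to meeting at most $|V|+\aleph_0$ dense
sets. The second statement now follows from Bell's theorem and
Lemma~\ref{present}.
\end{proof}

\section{A counterexample}\label{seccounter}

We show that ``less than $\pp$'' cannot be improved to ``at most $\pp$''.
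OCA is the following statement (Todor\v{c}evi\'c~\cite{Todorcevic}): every
open graph on a separable metric space has an uncountable complete subgraph,
or else the space is a countable union of sets containing no edge. The
theory $\mathrm{ZFC}+\mathrm{MA}+\mathrm{OCA}+\cc=\aleph_2$ is consistent if
ZFC is \cite{Todorcevic}, and it proves $2^{\aleph_1}=\cc$.

The next lemma relativizes the fact that array noncomputable degrees bound
1-generics. We include the short proof.

\begin{lemma}{\rm (cf.\ Downey, Jockusch, and Stob \cite{DJS})}\label{dom}
For every $z$ there is $g\in\omega^\omega$ such that if $y\geq_T z$ and
$[\deg_T(z),\deg_T(y)]$ is finite, then $g$ eventually dominates every
function computable from $y$.
\end{lemma}
\begin{proof}
Let $W^z_e$ list the $z$-c.e.\ sets of binary strings. Choose $g(s)$ so
large that for each $e\leq s$, every string of length $s$ with an extension
in $W^z_e$ has one enumerated within $g(s)$ steps. Suppose that $h\leq_T y$
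is increasing and exceeds $g$ infinitely often. We build a set bit by bit.
Given $\sigma_s$ of length $s$, find the least $e\leq s$ such that after
$h(s)$ steps $W^z_e$ contains an extension of $\sigma_s$ but no initial
segment of it. Act for $e$ by moving one bit towards the first such
extension enumerated. If there is no such $e$, append $0$.

By induction we act only finitely often for each $e$. At a late stage with
$h(s)>g(s)$ at which we act for no $e'\leq e$, the string $\sigma_s$ has
either an initial segment or no extension in $W^z_e$. So $y$ computes a set
that is 1-generic relative to $z$. Its columns, joined with $z$, give
infinitely many degrees between those of $z$ and $y$.
\end{proof}

\begin{theorem}\label{counter}
Assume OCA and $2^{\aleph_1}=\cc$. There is a poset $P$, all of whose
principal ideals have at most six elements, such that $H(P)$ is admissible
but not isomorphic to an interval of $\M_w$.
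\end{theorem}
\begin{proof}
Let $\xi,\eta$ range over $\omega_1$, and $f$ over the partial injections
from $\omega_1$ to $\omega_1$. The poset $P$ has a least element $z$, atoms
$a_\xi$, $c_\eta$, $b_f$, and further elements $j_{\xi,\eta}$ and $d_{f,\xi}$
for $\xi\in\dom f$. The remaining order relations are generated by
$$a_\xi,\,c_\eta<j_{\xi,\eta},\qquad b_f,\,j_{\xi,f(\xi)}<d_{f,\xi}.$$
The join of $a_\xi$ and $c_\eta$ is $j_{\xi,\eta}$. Every other bounded
incomparable pair consists of some $b_f$ and one of $a_\xi$, $c_{f(\xi)}$,
$j_{\xi,f(\xi)}$, and has $d_{f,\xi}$ as its only upper bound. Since
$|P|=2^{\aleph_1}=\cc$, the lattice $H(P)$ is admissible.

Suppose that $P$ is a convex subset of $\D_T$. We identify its elements with
representatives in $2^\omega$, and take $g$ for $z$ from Lemma~\ref{dom}. On
the space of pairs $(a_\xi,c_\eta)$ consider the open graph that joins
$(a,c)$ to $(a',c')$ if $a\neq a'$, $c\neq c'$, and
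\begin{equation}\label{apart}
\Delta(a,a')>g(\Delta(c,c')).
\end{equation}
Let countably many sets $K_n$ cover the space. For every $\xi$ there are $n$
and a string $s$ such that $K_n$ contains pairs $(a_\xi,c)$ and
$(a_\xi,c')$ with $c\supset s\concat0$ and $c'\supset s\concat1$. Two
different $\xi$ have the same $n$, the same $s$, and the same
$a_\xi\res(g(|s|)+1)$, and so $K_n$ contains an edge. Therefore OCA gives an
uncountable complete subgraph. It has the form
$\{(a_\xi,c_{f(\xi)}):\xi\in\dom f\}$ for a partial injection $f$.

By convexity $a_\xi\oplus b_f\equiv_T d_{f,\xi}$, and the interval
$[z,d_{f,\xi}]$ of $\D_T$ has six elements. So for each $\xi\in\dom f$ there
are $e$ and $m$ such that $c_{f(\xi)}=\Phi_e(a_\xi\oplus b_f)$, with use at
most $g(n)$ on every argument $n\geq m$. Choose $\xi\neq\xi'$ with the same
$e$, $m$, and $c_{f(\xi)}\res m$, and let
$n=\Delta(c_{f(\xi)},c_{f(\xi')})\geq m$. By \eqref{apart} the two
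computations on argument $n$ are identical, a contradiction.
\end{proof}

\section{Initial segments of size continuum}\label{secmodel}

In this section we prove:

\begin{theorem}\label{model}
Let $\kappa=\kappa^{<\kappa}>\aleph_1$. In some ccc forcing extension, MA
holds, $\cc=\kappa$, and every locally countable upper semilattice with $0$
of size at most $\cc$ is isomorphic to an ideal of $\D_T$.
\end{theorem}

We will add one large ideal in $\kappa$ steps. The difficulty is that a
condition on the old variables need not be compatible with a condition whose
old part it extends. Lemma~\ref{lift} removes this difficulty for a dense
set of conditions. To avoid the configuration \eqref{apart}, we will also
make sure that among uncountably many disjoint tuples of our reals there are
always two that split at the same place in all coordinates.

\begin{lemma}\label{lift}
Let $(D,\Sigma,T)$ be a condition and let
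$\emptyset=B_0\subsetneq B_1\subsetneq\dots\subsetneq B_r=D$ be closed.
There is a refinement $p$ with the following properties for each
$B\in\{B_1,\dots,B_r\}$.
\begin{enumerate}[\rm (a)]
\item If $q\leq p|B$ and $D_q\cap D=B$, then $p$ and $q$ have a free common
extension.
\item Let $R\subseteq D$ be closed with $B\not\subseteq R$, and let $p'$ be
the copy of $p$ under an injection $v\mapsto v'$ that fixes $R$ pointwise and
moves $D-R$ outside $D$. Let $q\leq p|B,\;p'|B'$ with
$D_q\cap(D\cup D')=B\cup B'$. Suppose that on $T_q$ each $x_v\res(\ell+1)$ is
constant and $\Delta(x_v,x_{v'})=\ell$ for all $v\in B-R$. Then $p$, $p'$ and
$q$ have a free common extension on which $\Delta(x_v,x_{v'})=\ell$ for all
$v\in D-R$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Finite lifting.} We construct a computable sequence of finite tables
$M_n\subseteq(\omega^n)^D$, where $\equiv_v$ is equality of the $v$-th
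strings, such that each member of $M_{n+1}$ extends a member of $M_n$ and the
following holds.
\begin{itemize}
\item[(L)] Let $Z$ be a table with at most $n+2$ elements, $f:Z\to M_n$ a
homomorphism, $i\leq r$, and $g:Z\to M_{n+1}|B_i$ a map that is exact for the
variables in $B_i$, with $g(z)_v\supset f(z)_v$ for $v\in B_i$. Then there is
an exact $f^+:Z\to M_{n+1}$ with $f^+(z)|B_i=g(z)$ and
$f^+(z)_v\supset f(z)_v$ for all $v\in D$.
\end{itemize}
$M_0$ is a single point. Given $M_n$, define
$N_i\subseteq(\omega^{n+1})^{B_i}$ by induction on $i$, starting with the
one-point set $N_0$. List up to isomorphism the finitely many triples
$(Z,f,g)$ with $Z,f$ as in (L) and $g:Z\to N_{i-1}$ exact and extending $f$
on $B_{i-1}$. For the $t$-th triple and each $z\in Z$, put into $N_i$ the
tuple that agrees with $g(z)$ on $B_{i-1}$ and whose $v$-th string, for
$v\in B_i-B_{i-1}$, is
$$f(z)_v\concat\langle t,[z]_v\rangle.$$
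Here the last entry is a number coding $t$ and the $\equiv_v$-class of $z$.
Two tuples coming from $z,z'$ in the same triple agree precisely on
$d(z,z')\cap B_i$. Two tuples from different triples agree precisely where
their restrictions in $N_{i-1}$ agree. So all agreement sets are closed. Put
$M_{n+1}=N_r$. Since $M_{n+1}|B_i\subseteq N_i$, we obtain (L) by lifting $g$
successively to $N_{i+1},\dots,N_r$.

Let $M$ be the class of all $x\in(\omega^\omega)^D$ with $x\res n\in M_n$ for
every $n$. The map $x\mapsto(x\res1,x\res2,\dots)$ into $\prod_n M_{n+1}$
preserves each $\Delta_v$. So there is a regular $\varphi:M\to T$, say with
positions $\ell_j$. Put $p=(D,\Sigma,\varphi[M])$. We check at the end that
$\varphi[M]$ contains the range of a regular map on $U$.

\emph{Proof of (a) and (b).} Let $e_0$ be the identity on $D$. In case (b)
let $e_1(v)=v'$. Then $\ell=\ell_m$ for some $m$, since for $v\in B-R$ and
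$x\in T_q$ both $x_v$ and $x_{v'}$ are $v$-th coordinates of members of
$\varphi[M]$. In case (a) let $e_1=e_0$, $R=D$, and $m=0$.

Let $U^*=\prod_n X^*_n$ belong to the union of the presentations of $q$,
$e_0(p)$ and $e_1(p)$. Take $\chi:U^*\to T_q$ regular for the variables of
$q$. For $v\in B$ each $X^*_n$ has two $\equiv_v$-inequivalent points, so
the positions of $\chi$ form a subsequence $\ell_{m_0}<\ell_{m_1}<\cdots$ of
the $\ell_j$. After composing with a regular map $U^*\to U^*$ we may assume
that $m_0>m$ and $m_n\geq2\,|X^*_0\times\dots\times X^*_n|$.

For $i<2$ and $x\in U^*$ there is $y\in M$ with
$\varphi(y)_v=\chi(x)_{e_i(v)}$ for all $v\in B$. The tuple $g(i,x)=y|B$ is
uniquely determined, and $g$ is computable by compactness. For $v\in B$ we
have
\begin{equation}\label{target}
\Delta_v\big(g(i,x),g(i',x')\big)=
\begin{cases}
m&\text{if $i\neq i'$ and $v\notin R$,}\\
m_{\Delta_{e_i(v)}(x,x')}&\text{otherwise.}
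\end{cases}
\end{equation}
We extend $g$ to a computable $f:2\times U^*\to M$ that satisfies
\eqref{target} for all $v\in D$.

Let $Z_j=2\times X^*_0\times\dots\times X^*_{n-1}$, where $n$ is the number
of $k$ with $m_k<j$. Declare two points of $Z_j$ to be $\equiv_v$ if the
right hand side of \eqref{target} is at least $j$ for their extensions. For
$j\leq m$ all points are equivalent, and for $j>m$ these are the relations
\eqref{copies}. So $Z_j$ is a table for $(D,\Sigma)$. The projection
$Z_{j+1}\to Z_j$ is a homomorphism, $|Z_{j+1}|\leq j+2$, and $g$ induces
maps $Z_j\to M_j|B$ that are exact on $B$. By (L) we can recursively lift
these to exact maps $f_j:Z_j\to M_j$, each extending the previous one. Their
limit is $f$.

Let $\psi(x)$ agree with $\chi(x)$ on $D_q$, and put
$\psi(x)_{e_i(v)}=\varphi(f(i,x))_v$. These prescriptions are consistent,
because $f$ extends $g$ and $f(0,x)|R=f(1,x)|R$. By \eqref{target}, $\psi$ is
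regular with positions $\ell_{m_n}$, and
$\Delta(\psi(x)_v,\psi(x)_{v'})=\ell_m$ for $v\in D-R$. The range of $\psi$
defines the required extension.

Finally, run the argument for (a) with $B=\emptyset$, no $q$, and any
computable sequence $m_n$ that grows fast enough. It gives a regular map
$U\to\varphi[M]$, so $p$ is a condition.
\end{proof}

Let reals $x_v$ be given for uncountably many variables $v$. Two $n$-tuples
$t,u$ of variables ($n\geq1$, repetitions allowed) are \emph{aligned} if the
numbers $\Delta(x_{t(i)},x_{u(i)})$, $i<n$, are finite and all equal. The
property to be preserved is:
\begin{itemize}
\item[(K)] For each $n$, every uncountable family of pairwise disjoint
$n$-tuples has two aligned members.
\end{itemize}
Call a forcing \emph{good} if for all conditions $r_\xi$ and pairwise
disjoint $n$-tuples $t_\xi$ ($\xi<\omega_1$) there are $\xi\neq\eta$ and a
common extension of $r_\xi,r_\eta$ that forces $t_\xi$ and $t_\eta$ to be
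aligned. Here the $x_v$ may be given by names. A good forcing is ccc. It
also forces (K): below a condition forcing some family to be a
counterexample, we could recursively choose pairwise disjoint $t_\xi$ and
conditions $r_\xi$ forcing $t_\xi$ into the family.

The next lemma adapts the method by which Avraham and Shelah~\cite{AvSh}
obtain MA while preserving an increasing set of reals.

\begin{lemma}\label{kill}
Suppose that the $x_v$ satisfy {\rm (K)}. If a forcing $Q$ is not good, then
some good forcing of size at most $\aleph_1$ adds an uncountable antichain
to $Q$.
\end{lemma}
\begin{proof}
There are $q_\xi\in Q$ and pairwise disjoint tuples $t_\xi$ such that $q_\xi$
and $q_\eta$ are incompatible whenever $t_\xi$ and $t_\eta$ are aligned. Let
$Q'$ consist of the finite $s\subseteq\omega_1$ such that the $t_\xi$,
$\xi\in s$, are pairwise aligned, ordered by reverse inclusion.

To see that $Q'$ is good, take $s_i\in Q'$ and pairwise disjoint $n$-tuples
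$u_i$, $i<\omega_1$. We may assume that the $s_i$ form a $\Delta$-system with
root $s$, and that $s_i-s=\{\xi_{i,1},\dots,\xi_{i,k}\}$. We may also assume
that a single $N$ exceeds the splitting places of all the aligned pairs
within each $s_i$, and that for each $a$ the first $N$ values of the reals
indexed by $t_{\xi_{i,a}}$ do not depend on $i$. After further thinning, the
concatenations $t_{\xi_{i,1}}\cdots t_{\xi_{i,k}}u_i$ are pairwise disjoint.
By (K) two of them, with indices $i\neq j$, are aligned. So $u_i,u_j$ are
aligned, and so are $t_{\xi_{i,a}},t_{\xi_{j,b}}$ for $a=b$. For $a\neq b$
the latter are aligned by the choice of $N$. Hence $s_i\cup s_j\in Q'$.

Since $Q'$ is ccc and contains all singletons, some condition forces the
union of the generic filter to be uncountable. Restrict $Q'$ below it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Let $V=\kappa\times\kappa$ be the set of variables. The \emph{rank} of
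$(\alpha,i)$ is $\alpha$, and $V_\alpha=\alpha\times\kappa$. The rank of a
rule is the largest rank in its premise. We only use rules whose conclusion
has at most this rank, so that $D_p\cap V_\alpha$ is always closed. Classes
$T_p$ are identified with their indices, and all properties of conditions
that we use are absolute.

\emph{The iteration.} We define forcings $\PP_\alpha$, $\alpha\leq\kappa$.
At stage $\beta<\kappa$ we choose $\PP_\beta$-names $\dot\Gamma_\beta$ for a
locally countable set of rules of rank $\beta$ and, if $\beta>0$,
$\dot Q_\beta$ for a preorder on $\kappa$. (Any forcing of size at most
$\kappa$ can be put in this form by repeating elements.)

A member of $\PP_\alpha$ is a pair $(p,h)$, where $p$ is a condition with
$D_p\subseteq V_\alpha$ and $h$ is a finite partial function from
$\alpha-\{0\}$ to $\kappa$, such that for each $\beta<\alpha$ the restriction
$$(p,h)|\beta=\big(p|(D_p\cap V_\beta),\,h\res\beta\big)$$
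is in $\PP_\beta$ and forces all rules of $p$ of rank $\beta$ into
$\dot\Gamma_\beta$. Put $(q,k)\leq(p,h)$ if $q\leq p$,
$\dom h\subseteq\dom k$, and $(q,k)|\beta$ forces $k(\beta)\leq h(\beta)$ in
$\dot Q_\beta$ for all $\beta\in\dom h$.

Induction on the restrictions gives the following gluing principle. Let
finitely many $(p_i,h_i)\in\PP_\alpha$ be given, let $w$ be a common
extension of the $p_i$ with variables in $V_\alpha$, and let
$k:\bigcup_i\dom h_i\to\kappa$. Then $(w,k)$ is a common extension in
$\PP_\alpha$, provided that
\begin{itemize}
\item each rule of $w$, of rank $\beta$ say, is forced into
$\dot\Gamma_\beta$ by some $(p_i,h_i)|\beta$, and
\item each $k(\beta)$ is forced by some $(p_i,h_i)|\beta$ to lie below all
those $h_j(\beta)$ that are defined.
\end{itemize}
In particular we may always refine $p$ or add variables to it. So for
$\alpha>0$ the \emph{prepared} pairs are dense. These are the $(p,h)$ such
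that $p$ has a variable of rank $0$ and satisfies (a) and (b) of
Lemma~\ref{lift} for all the sets $B=D_p\cap V_\beta$, $\beta>0$.

Let $(p,h)$ be prepared, $0<\beta<\alpha$, and $(q,k)\leq(p,h)|\beta$ in
$\PP_\beta$. Lemma~\ref{lift}(a) gives a free common extension $w$ of $p$
and $q$, and then $(w,k\cup h\res[\beta,\alpha))$ extends both pairs. Since
restriction preserves the order, it follows that $\PP_\beta$ is a complete
suborder of $\PP_\alpha$. In this common extension we may also take as value
at $\beta$ any element that $(q,k)$ forces to be below $h(\beta)$ (any
element at all, if $h(\beta)$ is undefined). Hence for a generic
$G\subseteq\PP_\alpha$ the values $h(\beta)$, $(p,h)\in G$, generate a filter
on $Q_\beta$ that is generic over the extension by $G\cap\PP_\beta$.

By gluing and Lemmas~\ref{basic}, \ref{diag} and~\ref{split}, the first
coordinates of $G$ satisfy the hypothesis of Proposition~\ref{ideal} for
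$(V_\alpha,\bigcup_{\beta<\alpha}\Gamma_\beta)$. By Lemma~\ref{basic}(c)
they determine unique reals $x_v$, $v\in V_\alpha$. Goodness will refer to
these reals, and we require that each $\dot Q_\beta$ be forced to be good for
the $x_v$, $v\in V_\beta$.

\emph{Every $\PP_\alpha$, $\alpha>0$, is good.} We use induction on $\alpha$.
Let $(p_\xi,h_\xi)$ and pairwise disjoint $n$-tuples $t_\xi$ be given for
$\xi<\omega_1$. We may assume that the pairs are prepared and that
$D_\xi=D_{p_\xi}$ contains $t_\xi$ and the variable $(0,\xi)$. Thin out so
that the sets $\dom h_\xi$ form a $\Delta$-system, and the $D_\xi$ form a
$\Delta$-system whose root $R$ avoids each remaining $t_\xi$ and $(0,\xi)$.

A premise $A\subseteq R$ has some rank $\beta<\alpha$. As $\PP_\beta$ is ccc,
there are only countably many $c$ such that $A\to c$ can be forced into
$\dot\Gamma_\beta$. So after discarding countably many $\xi$, the set $R$ is
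closed in every $p_\xi$. If $\alpha>1$, fix $\gamma$ with $0<\gamma<\alpha$
such that the root of the sets $\dom h_\xi$ is contained in $\gamma+1$.
Thinning again, we may assume that each $p_\eta$ is a copy of each $p_\xi$
under a bijection that fixes $R$ pointwise, takes $t_\xi$ to $t_\eta$, and
(if $\alpha>1$) takes $B_\xi=D_\xi\cap V_\gamma$ to $B_\eta$. We take these
bijections to be induced by fixed enumerations of the $D_\xi$.

If $\alpha=1$ we are done by Lemma~\ref{amalgam}. Otherwise, the pairs
$(q,k)\in\PP_{\gamma+1}$ with $D_q\subseteq V_\gamma$ form a forcing
equivalent to $\PP_\gamma*\dot Q_\gamma$, which is ccc and forces (K). So
some generic filter for it contains uncountably many of the pairs
$r_\xi=(p_\xi|B_\xi,h_\xi\res(\gamma+1))$. By (K), for two of these, say
$r_\xi$ and $r_\eta$, the tuples enumerating $B_\xi-R$ and $B_\eta-R$ are
aligned, at some place $\ell$. Take $(q,k)\leq r_\xi,r_\eta$ in the filter
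such that each $x_v\res(\ell+1)$ is constant on $T_q$. Lemma~\ref{lift}(b)
gives a free common extension $w$ of $p_\xi$, $p_\eta$ and $q$ on which
$t_\xi$ and $t_\eta$ are aligned. Above $\gamma$ the domains of $h_\xi$ and
$h_\eta$ are disjoint. So by gluing,
$$\big(w,\;k\cup h_\xi\res(\gamma,\alpha)\cup h_\eta\res(\gamma,\alpha)\big)$$
is the required common extension.

\emph{The choice of the names.} Fix $\kappa$ many placeholders outside $V$.
A \emph{pattern} is a locally countable set of fewer than $\kappa$ rules over
$V$ and the placeholders, each with a placeholder in its premise. To
\emph{realize} a pattern at a stage $\beta$ above the ranks of its variables
means to let $\Gamma_\beta$ be the result of replacing the $i$-th placeholder
by $(\beta,i)$.

The forcings $\PP_\alpha$ are ccc and of size at most $\kappa$, and
$\PP_\kappa$ is the union of the earlier ones. So every pattern, and every
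order on an ordinal less than $\kappa$, that exists in the final model
appears at an earlier stage. Since $\kappa^{<\kappa}=\kappa$, the usual
bookkeeping lets us realize each such pattern, and consider each such order
$Q$, at cofinally many stages. When $Q$ is considered we let $Q_\beta=Q$ if
$Q$ is good, and otherwise we take $Q_\beta$ from Lemma~\ref{kill}. Where
nothing is prescribed, $\Gamma_\beta$ is empty and $Q_\beta$ is trivial,
which is good by (K).

If $Q$ is ccc in the final model, then Lemma~\ref{kill} was never applied to
it, so generic filters for $Q$ were added at cofinally many stages. Hence MA
holds for fewer than $\kappa$ dense sets. Counting names gives
$\cc=\kappa$.

\emph{Universality.} Work in the final model and let
$\Gamma=\bigcup_\beta\Gamma_\beta$. By Proposition~\ref{ideal},
$S(V,\Gamma)$ is isomorphic to an ideal of $\D_T$. By Lemma~\ref{present} it
suffices to show that $S(W,\Pi)$ is isomorphic to an ideal of $S(V,\Gamma)$
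whenever $|W|\leq\kappa$ and $\Pi$ is locally countable.

Write $W$ as the union of a continuous chain of closed sets $W_i$,
$i<\kappa$, of size less than $\kappa$, with $W_0=\emptyset$. We define an
injection $j:W\to V$ recursively, so that for each $i$ the rules of $\Gamma$
with premise in $j[W_i]$ are exactly the images of the rules of $\Pi$ with
premise in $W_i$. At limits take unions. Given $j$ on $W_i$, take the rules
of $\Pi$ whose premise is contained in $W_{i+1}$ but not in $W_i$. Apply $j$
to the variables in $W_i$, and replace the members of $W_{i+1}-W_i$ by
distinct placeholders. This gives a pattern, which is realized at some stage
$\beta$ above all ranks in $j[W_i]$. Extend $j$ by the corresponding
variables of rank $\beta$. A premise in $j[W_{i+1}]$ either lies in $j[W_i]$
or has rank $\beta$, so the requirement on $j$ is maintained.

Now $j[W]$ is closed and $j$ commutes with closure. So $j$ induces an
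isomorphism of $S(W,\Pi)$ with an ideal of $S(V,\Gamma)$.
\end{proof}

\section{The intervals of $\M_w$}\label{secmain}

We can now put the results together.

\begin{theorem}\label{main}
Every interval of $\M_w$ is admissible. Conversely:
\begin{enumerate}
\item Let $\mu=\max(\aleph_2,\pp)$. Every admissible lattice $L$ with
$|J(L)|<\mu$, and in particular every admissible lattice with $|L|<2^\mu$, is
isomorphic to an interval of $\M_w$.
\item The statement that all admissible lattices are isomorphic to intervals
of $\M_w$ follows from CH. For every $\kappa=\kappa^{<\kappa}>\aleph_1$ it
holds in a ccc extension satisfying MA and $\cc=\kappa$.
\item This statement fails if OCA holds and $2^{\aleph_1}=\cc$.
\end{enumerate}
So if ZFC is consistent, the statement is independent of
$\mathrm{ZFC}+\mathrm{MA}+\cc=\aleph_2$, and in item~1 neither strict
inequality can provably be weakened to $\leq$.
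\end{theorem}
\begin{proof}
By Proposition~\ref{convex} and Lemma~\ref{present}, the three items follow
from Theorems~\ref{AS}, \ref{belowp}, \ref{model} and~\ref{counter}, apart
from the assertion about $|L|$. For this we use the theorem of
Hajnal~\cite{Hajnal}: if $\lambda\geq\aleph_2$ and $F$ assigns a countable
subset of $\lambda$ to each element of $\lambda$, then there is a set of size
$\lambda$ in which $x\notin F(y)$ for all $x\neq y$. So if $|J(L)|\geq\mu$,
then $J(L)$ has an antichain of size $\mu$, and $|L|\geq2^\mu$.

For the last sentence, apply item~2 to a model of GCH, and item~3 to a model
of $\mathrm{MA}+\mathrm{OCA}+\cc=\aleph_2$. In the latter $\mu=\aleph_2$, and
the counterexample has $|J(L)|=\mu$ and $|L|=2^\mu$.
\end{proof}

In particular, under MA the characterization is correct for all lattices of
cardinality less than $|\M_w|=2^{\cc}$. The following corollary shows that
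in ZFC no further condition on $J(L)$ is needed if we allow a mild extension
of the universe.

\begin{corollary}
A poset $P$ of size at most $\cc$ is locally countable and has bounded joins
if and only if, in some $\sigma$-centered forcing extension, $P\cong J(L)$
for an interval $L$ of $\M_w$.
\end{corollary}
\begin{proof}
Both properties of $P$ are absolute for ccc extensions, so they are necessary
by Proposition~\ref{convex}. For sufficiency, take $\Gamma$ from
Lemma~\ref{present}, force with $\PP(P,\Gamma)$, and apply
Theorem~\ref{belowp} and Proposition~\ref{ideal}.
\end{proof}

Terwijn~\cite{Terwijn} observed that $\omega+\omega^*$ is not an interval of
$\M_w$. For linear orders we obtain a complete answer in ZFC.

\begin{corollary}
A linear order is isomorphic to an interval of $\M_w$ if and only if it is a
complete lattice, every interval $[a,b]$ with $a<b$ contains a pair of
adjacent elements, and for each $a<1$ there are only countably many such
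pairs in $[0,a]$. A countable linear order is isomorphic to an interval of
$\M_w$ if and only if it is a complete lattice.
\end{corollary}
\begin{proof}
In a complete chain $L$ the members of $J(L)$ are the elements with an
immediate predecessor. A locally countable chain has size at most
$\aleph_1$. So the conditions say that $L$ is admissible, and item~1 of
Theorem~\ref{main} applies. In a countable complete chain the other two
conditions are automatic, since a nontrivial dense complete order is
uncountable.
\end{proof}

\begin{corollary}
A lattice $L$ with $1<|L|<2^{\max(\aleph_2,\pp)}$ is isomorphic to an initial
segment $[\mathbf{0},\mathbf{A}]$ of $\M_w$ if and only if it is admissible
and $J(L)$ has a least element. Under CH, and in the models of
Theorem~\ref{model}, the upper bound on $|L|$ can be dropped.
\end{corollary}
\begin{proof}
The nontrivial segments $[\mathbf{0},\mathbf{A}]$ are the lattices $H(P)$
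with $P\subseteq\D_T$ nonempty and downwards closed, so the condition is
necessary. Conversely, apply Lemma~\ref{present} to $J(L)$ with its least
element removed. Then $J(L)$ is isomorphic to a downwards closed subset of
the resulting semilattice, which is isomorphic to an ideal of $\D_T$ as in
the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
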